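# A short proof of the critical explosion rate for continuous-state branching processes in a Lévy environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardona-Tobón and Pardo found the decay rate of the non-explosion probability of a continuous-state branching process in a Lévy environment satisfying Spitzer's condition. We give a short proof of their theorem and remove one of its hypotheses. The proof works at an exponential time and restarts the process when the environment first exceeds a high level. It uses no conditioned processes and no exponential functionals. We also remove the integral test from their subcritical theorem.

## 1. Setting and result

Let $\delta\ge0$, and let $\mu\neq0$ be a measure on $(0,\infty)$ with $\int(1\wedge x)\,\mu(dx)<\infty$. Let $S$ be a Lévy process whose jumps exceed $-1$, and let $N$ be an independent Poisson random measure with intensity $ds\,\mu(dx)\,du$. Under $\mathbb P_z$, $z>0$, the branching process $Z$ solves

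$$
Z_t=z+\int_0^t Z_{s-}\,d(\delta s+S_s)+J_t,\qquad 
J_t=\int_0^t\!\int_0^\infty\!\int_0^{Z_{s-}}x\,N(ds,dx,du), \tag{1}
$$

up to the explosion time $\zeta=\lim_n\inf\{t:Z_t\ge n\}$. We set $Z_t=\infty$ for $t\ge\zeta$. Equation (1) has a unique strong solution, and this solution is strong Markov [PP18, Theorem 1 and its proof].

Let $\xi$ be the Lévy process such that $e^{\xi_t}$ is the stochastic exponential of $\delta t+S_t$. This is the auxiliary process of [CP]. As there, we assume that it is not compound Poisson. Put

$$
\varphi(\lambda)=\int_0^\infty(1-e^{-\lambda x})\,\mu(dx),\qquad g(\lambda)=\frac{\varphi(\lambda)}{\lambda},\qquad \tau_y=\inf\{t:\xi_t>y\}.
$$

In the notation of [CP], $\varphi=-\psi_0$. The function $\varphi$ is increasing and concave, and $g$ decreases to $0$.

Let $(L^{-1},H)$ be the ascending ladder process of $\xi$, with Laplace exponent $\kappa(\cdot,\cdot)$. Write $\kappa(q)=\kappa(q,0)$ and

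$$
U_q(x)=\mathbb E\int_0^\infty e^{-qL^{-1}_t}\mathbf 1_{\{H_t\le x\}}\,dt,\qquad x\ge0 .
$$

As $q\downarrow0$, $U_q$ increases to the renewal function $U$, which is finite, nondecreasing, subadditive, and positive on $(0,\infty)$. Hats denote the same objects for $-\xi$. We write $\mathbf e_q$ for an independent exponential time of rate $q$.

The hypotheses are

$$
\int_{0+}\frac{d\lambda}{\varphi(\lambda)}<\infty, \tag{E}
$$

$$
\frac1t\int_0^t\mathbb P(\xi_s\ge0)\,ds\to\rho\in(0,1)\quad\text{as }t\to\infty, \tag{A}
$$

$$
\int_{0+}x\,U(-\log x)\,\widehat U(-\log x)\,\mu(dx)<\infty. \tag{B}
$$

Spitzer's condition (A) forces $\xi$ to oscillate.

**Theorem 1.** *Assume that (E) holds and that $\xi$ oscillates. Let $z>0$.*

*(i) The following two limits exist, are finite, and are equal:*

$$
c(z):=\lim_{q\downarrow0}\frac{\mathbb P_z(\zeta>\mathbf e_q)}{\kappa(q)}
=\lim_{y\to\infty}\Big(U(y)-\mathbb E_z\big[U(y-\xi_\zeta);\,\zeta<\tau_y\big]\Big).
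$$

*(ii) If (B) holds, then $c(z)>0$.*

*(iii) If (A) and (B) hold, then*

$$
\lim_{t\to\infty}\frac{\mathbb P_z(Z_t<\infty)}{\kappa(1/t,0)}=\frac{c(z)}{\Gamma(1-\rho)}\in(0,\infty).
$$

### Previous results

For stable branching mechanisms, explosion rates were found by Palau and Pardo [PP17] in a Brownian environment, and by Palau, Pardo and Smadi [PPS] in a Lévy environment.

For general mechanisms, the best result I know is the theorem of Cardona-Tobón and Pardo [CP, Theorem 1.4]. It states that the limit in (iii) exists in $(0,\infty)$ under (E), (A), (B) and the further hypothesis

$$
\psi_0(\lambda)\ge C\lambda^{1+\beta}\ \text{ for all }\lambda\ge0,\quad\text{for some }C<0,\ \beta\in(-1,0). \tag{C}
$$

Their proof is the only one I know. It follows the strategy of [AGKV] and [BPS21], and runs through nine lemmas and propositions. It constructs the process in an environment conditioned to stay negative, and imports a limit theorem for that conditioning. It then discards environments with a high supremum, using (C), the Patie–Savov asymptotics for exponential functionals [PS], and Potter bounds for passage times.

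### What is new

Theorem 1 contains [CP, Theorem 1.4] and does not assume (C). Parts (i) and (ii) do not assume (A) either.

The main simplification is that two applications of the Markov property give the existence of the limit. Identity (5) below replaces the conditioned process and its limit theorem. Inequality (6) replaces the whole analysis of high suprema: it bounds their contribution by a small multiple of the unknown probability itself.

Several ideas are borrowed. Reading off the tail of a stopping time from a defect in optional stopping, through a Tauberian theorem, appears for martingales in [N] and [ELY]; see also [GN] for moving boundaries. Our proof of (ii) uses the first-moment idea of [CP, Lemma 4.4], without the change of measure. The facts in Lemma 2 are in [CP] and rest on the martingale argument of [BPS13] and [PP18]. We reprove them, so no result of [CP] is assumed.

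### Textbook inputs

**(WH) Wiener–Hopf factorisation** ([B, Chapter VI], [K, Theorem 6.15]). The variables $M=\sup_{s\le \mathbf e_q}\xi_s$ and $D=M-\xi_{\mathbf e_q}$ are independent, and

$$
\mathbb P(M\le x)=\kappa(q)U_q(x),\qquad \mathbb P(D\le x)=\widehat\kappa(q)\widehat U_q(x),\qquad \kappa(q)\widehat\kappa(q)=kq .
$$

The constant $k>0$ is fixed by the normalisation of the local times.

**(RV) Regular variation** ([B, Theorem VI.14]). Under (A), $\kappa$ is regularly varying at $0$ with index $\rho$.

**(T) Tauberian theorem** ([F, XIII.5, Theorem 4]). Let $r$ be regularly varying at $0$ with index $\rho\in(0,1)$. If $f\geq 0$ is nonincreasing and $q\int_0^\infty e^{-qt}f(t)\,dt\sim r(q)$ as $q\downarrow0$, then $f(t)\sim r(1/t)/\Gamma(1-\rho)$ as $t\to\infty$.

## 2. The process in a fixed environment

**Lemma 2.** *Almost surely, $Z_t\ge ze^{\xi_t}$ for all $t$. For each $t>0$ there is a functional $V_t\ge0$ of $\xi$, not depending on $z$, such that*

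$$
\mathbb P_z(\zeta>t\mid\xi)=e^{-zV_t},\qquad 
V_t\le\lambda\exp\int_0^t g(\lambda e^{-\xi_s})\,ds\quad\text{for all }\lambda>0. \tag{2}
$$

*Moreover, $V_t>0$ if and only if (E) holds.*

*Proof.* By independence, $J$ and $S$ have no common jumps. Variation of constants in (1) therefore gives

$$
W_s:=Z_se^{-\xi_s}=z+\int_0^s e^{-\xi_{r-}}\,dJ_r\ \ge z,\qquad s<\zeta .
$$

This proves the first claim.

Now condition on $\xi$, which leaves the law of $N$ unchanged. Then $W$ is a pure-jump process that jumps by $xe^{-\xi_s}$ at rate $W_se^{\xi_s}\mu(dx)$. For $\lambda>0$, let $v=v_\lambda\ge\lambda$ be the absolutely continuous solution on $[0,t]$ of

$$
-v'(s)=e^{\xi_s}\varphi\big(v(s)e^{-\xi_s}\big)=v(s)\,g\big(v(s)e^{-\xi_s}\big),\qquad v(t)=\lambda. \tag{3}
$$

Since $\varphi$ is concave and $\xi$ is bounded on $[0,t]$, the right side is Lipschitz in $v\in[\lambda,\infty)$, uniformly in $s$. It is also nonnegative. So Picard iteration gives a unique solution, and by uniqueness it increases with $\lambda$. Define $V_t=\lim_{\lambda\downarrow0}v_\lambda(0)$.

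By Itô's formula, $Y_s=e^{-v(s)W_s}$ has drift

$$
-Y_sW_s\big[v'(s)+e^{\xi_s}\varphi(v(s)e^{-\xi_s})\big]=0 .
$$

Hence $Y$, stopped at $T_n=\inf\{s:W_s\ge n\}$, is a bounded martingale. We have $T_n\uparrow\zeta$, and $Y_{T_n}\le e^{-\lambda n}$ on $\{\zeta\le t\}$. Letting $n\to\infty$ gives

$$
\mathbb E_z\big[e^{-\lambda W_t}\mathbf 1_{\{\zeta>t\}}\mid\xi\big]=e^{-zv_\lambda(0)}.
$$

Letting $\lambda\downarrow0$ gives the equality in (2). Since $v\ge\lambda$, we have $-v'/v\le g(\lambda e^{-\xi_s})$. Integrating this and using $V_t\le v_\lambda(0)$ gives the inequality in (2).

Finally, because $\varphi$ increases and $g$ decreases,

$$
(1\wedge a)\varphi(u)\le a\varphi(u/a)\le(1\vee a)\varphi(u)\qquad\text{for all }a,u>0 .
$$

Dividing (3) by $\varphi(v)$ and integrating, we get

$$
\int_0^t(1\wedge e^{\xi_s})\,ds\le\int_\lambda^{v_\lambda(0)}\frac{du}{\varphi(u)}\le\int_0^t(1\vee e^{\xi_s})\,ds .
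$$

Let $\lambda\downarrow0$. If (E) holds, the left inequality excludes $V_t=0$. If (E) fails, the right inequality excludes $V_t>0$. ∎

## 3. Proof of Theorem 1

Let $(\mathcal F_t)$ be the usual filtration generated by $S$ and $N$. By (WH), $\mathbb P(\tau_y>\mathbf e_q)=\kappa(q)U_q(y)$ for $y\ge0$. The strong Markov property of $\xi$ and the lack of memory of $\mathbf e_q$ then give, for every stopping time $T$,

$$
\mathbb P(T\le\mathbf e_q<\tau_y\mid\mathcal F_T)=\kappa(q)\,e^{-qT}\,U_q(y-\xi_T)\,\mathbf 1_{\{T<\tau_y\}}. \tag{4}
$$

### Part (i): the limit exists

For $y>0$, put

$$
p(q)=\frac{\mathbb P_z(\zeta>\mathbf e_q)}{\kappa(q)},\qquad 
p_y(q)=\frac{\mathbb P_z(\zeta\wedge\tau_y>\mathbf e_q)}{\kappa(q)},\qquad 
\varepsilon_y=\mathbb P_z(\tau_y<\zeta).
$$

*Stopping at $\zeta$.* Take $T=\zeta$ in (4) and subtract from $\mathbb P(\tau_y>\mathbf e_q)$. This gives

$$
p_y(q)=U_q(y)-\mathbb E_z\big[e^{-q\zeta}U_q(y-\xi_\zeta);\,\zeta<\tau_y\big]. \tag{5}
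$$

Both terms on the right increase as $q\downarrow0$. Both are at most $U(y)$, because $p_y(q)\ge0$. By monotone convergence,

$$
p_y(q)\to c_y:=U(y)-\mathbb E_z\big[U(y-\xi_\zeta);\,\zeta<\tau_y\big]\in[0,\infty).
$$

*Restarting at $\tau_y$.* Since $\xi$ oscillates, $\tau_y<\infty$ almost surely. By Lemma 2, $Z_{\tau_y}\ge ze^y\ge z$, and $\mathbb P_x(\zeta>t)$ is nonincreasing in $x$. The strong Markov property of $Z$ gives

$$
\mathbb P_z(\tau_y\le\mathbf e_q<\zeta)
=\mathbb E_z\big[e^{-q\tau_y}\,\mathbb P_{Z_{\tau_y}}(\zeta>\mathbf e_q);\,\tau_y<\zeta\big]
\le\varepsilon_y\,\mathbb P_z(\zeta>\mathbf e_q).
$$

The left side equals $\kappa(q)\,(p(q)-p_y(q))$. Therefore

$$
(1-\varepsilon_y)\,p(q)\le p_y(q)\le p(q). \tag{6}
$$

The same restart gives

$$
\mathbb P_z(\zeta=\infty)\le\mathbb P_{ze^y}(\zeta>1)=\mathbb E\big[e^{-ze^yV_1}\big].
$$

The right side tends to $0$ as $y\to\infty$, since $V_1>0$ under (E). So $\zeta<\infty$ almost surely. As $\tau_y\uparrow\infty$, it follows that $\varepsilon_y\to0$.

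For large $y$, (6) now yields

$$
c_y\le\liminf_{q\downarrow0}p(q)\le\limsup_{q\downarrow0}p(q)\le\frac{c_y}{1-\varepsilon_y}<\infty .
$$

Letting $y\to\infty$ proves (i).

### Part (ii): the limit is positive

Let $h(b)=g(e^b)$, a decreasing function, and put

$$
R_t=\int_0^t h(1-\xi_s)\,ds,\qquad I=\int_{[0,\infty)}h(b)\,U(b+1)\,\widehat U(db).
$$

We check below that (B) implies $I<\infty$. Apply (4) with $T=s$, then $U_q\le U$, and then (WH):

$$
\begin{aligned}
\mathbb E[R_{\mathbf e_q};\,\mathbf e_q<\tau_1]
&=\int_0^\infty\mathbb E\big[h(1-\xi_s);\,s\le\mathbf e_q<\tau_1\big]\,ds\\
&\le\kappa(q)\int_0^\infty e^{-qs}\,\mathbb E\big[(hU)(1-\xi_s);\,s<\tau_1\big]\,ds\\
&=\frac{\kappa(q)}q\,\mathbb E\big[(hU)(1-M+D);\,M\le1\big]\\
&\le\frac{\kappa(q)}q\,\mathbb E\big[h(D)U(D+1)\big]\,\mathbb P(M\le1)\\
&\le kI\,\mathbb P(\mathbf e_q<\tau_1).
\end{aligned}
$$

The last line uses $\widehat U_q(db)\le\widehat U(db)$.

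By Markov's inequality, the event $\{R_{\mathbf e_q}\le2kI\}$ has probability at least $\frac12\mathbb P(\mathbf e_q<\tau_1)=\frac12\kappa(q)U_q(1)$. Taking $\lambda=e$ in (2) gives $V_t\le e^{1+R_t}$. Hence

$$
p(q)\ge\tfrac12\,U_q(1)\exp\big(-ze^{1+2kI}\big).
$$

Since $U_q(1)\uparrow U(1)>0$, we obtain $c(z)>0$.

It remains to check that $I<\infty$. Put $\ell(x)=\log^+(1/x)$ and $Q(r)=U(r+1)\widehat U(r+1)$. For $b\ge0$,

$$
h(b)\le\int(x\wedge e^{-b})\,\mu(dx)=\int\mu(dx)\int_{\ell(x)}^\infty e^{-r}\mathbf 1_{\{b\le r\}}\,dr .
$$

Subadditivity of $U$ and $\widehat U$ gives $Q(\ell+s)\le(2+s)^2Q(\ell)$ for $\ell,s\ge0$. Since $\int_0^\infty(2+s)^2e^{-s}\,ds=10$, Tonelli's theorem gives

$$
I\le\int\mu(dx)\int_{\ell(x)}^\infty e^{-r}Q(r)\,dr\le10\int(1\wedge x)\,Q(\ell(x))\,\mu(dx).
$$

Away from $x=0$ the integrand is bounded and $\mu$ is finite. Near $0$ the integral converges by (B), because $Q(\ell)\le4U(\ell)\widehat U(\ell)$ for $\ell\ge1$. This proves (ii).

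### Part (iii): fixed times

By (i) and (ii),

$$
q\int_0^\infty e^{-qt}\,\mathbb P_z(\zeta>t)\,dt\sim c(z)\,\kappa(q)\qquad\text{as }q\downarrow0 .
$$

The right side is regularly varying with index $\rho$ by (RV). Applying (T) to the nonincreasing function $\mathbb P_z(\zeta>t)=\mathbb P_z(Z_t<\infty)$ proves (iii). ∎

## 4. Two complements

Neither is needed for Theorem 1.

**Hypothesis (C).** As printed in the arXiv version of [CP], (C) says that $g(\lambda)\le|C|\lambda^\beta$. The lower bound on $V_t$ used in [CP, Proposition 5.4] corresponds to the opposite inequality. Theorem 1 covers both readings, and is strictly more general than either.

For example, let $\mu$ have density $x^{-2}|\log x|^{-4}$ near $0$ and $x^{-2}\log x$ near $\infty$. Then $g(\lambda)\asymp\log^2(1/\lambda)$ at $0$ and $g(\lambda)\asymp(\log\lambda)^{-3}$ at $\infty$. So (E) holds and both readings of (C) fail. Condition (B) holds because $U$ and $\widehat U$ grow at most linearly.

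**The subcritical regime.** The following conclusion is obtained in [CP, Theorem 1.3] under an integral test linking $\mu$ and $\xi$. Equation (3) shows that no test is needed.

**Proposition 3.** *If $\xi$ drifts to $-\infty$, then $\lim_{t\to\infty}\mathbb P_z(Z_t<\infty)>0$ for every $z>0$.*

*Proof.* When a Lévy process drifts to $-\infty$, $\xi_t/t$ converges almost surely to a constant in $[-\infty,0)$ [K, Theorem 7.2]. So there is $a>0$ with $\sup_s(\xi_s+as)<\infty$ almost surely. Choose $\theta>0$ with $g(\theta)\le a$, and put $m=\theta\exp\sup_s(\xi_s+as)$.

Let $w(s)=e^{as}v_\lambda(s)$. Wherever $w(s)\ge m$, we have $v_\lambda(s)e^{-\xi_s}\ge\theta$, and (3) gives $w'/w\ge a-g(\theta)\ge0$. Thus $w(0)>m$ would imply $\lambda e^{at}=w(t)>m$, which is false for small $\lambda$. Hence $V_t\le m$ for every $t$, and

$$
\mathbb P_z(Z_t<\infty)\ge\mathbb E[e^{-zm}]>0 .\qquad∎
$$
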